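\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\mathsf g}
\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sF}{\mathsf F}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sK}{\mathsf K}
\newcommand{\sV}{\mathsf V}
\newcommand{\sv}{\mathsf v}
\newcommand{\sh}{\mathsf h}
\newcommand{\sm}{\mathsf m}
\newcommand{\bd}{\mathsf b}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
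\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Overcrowding up to Surface Order]{Overcrowding Probabilities for the Coulomb Gas\\ up to Surface Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $\exp(O(Q^{1-1/d}))$, the probability that a ball in the bulk of a Coulomb gas contains at least $Q$ particles. The result holds in every dimension $d\geq2$, at every temperature and for arbitrarily small radii, whenever $Q$ exceeds the background charge of the ball by a fixed factor. The upper bound requires no bulk assumption. Under an arbitrary superharmonic perturbation it holds with error $\exp(O(Q))$, and we show that this error is optimal in dimension $2$. These results sharpen Thoma's high density Jancovici--Lebowitz--Manificat law. They follow from a two-sided formula for the $k$-point function, uniform in $k$, which involves only the screened energy of the $k$ points and the free energy per particle.
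\end{abstract}
\maketitle

\section{Introduction}
\subsection{The setting.}
Fix $d\geq2$ and $\beta>0$. Let $\g(x)=-\log|x|$ if $d=2$ and $\g(x)=|x|^{2-d}$ if $d\geq3$, so that $-\Delta\g=c_d\delta_0$. We identify a finite configuration $X=\{x_1,\dots,x_N\}$ with its counting measure. The Coulomb gas is the probability measure
\[
\P^{W,U}_{N,\beta}(dX)\propto e^{-\beta(\cH^W(X)+U(X))}dx_1\cdots dx_N,\qquad
\cH^W(X)=\frac12\sum_{i\ne j}\g(x_i-x_j)+\sum_iW(x_i).
\]
Here $W\in C^2(\R^d)$ is bounded below and $\Delta W$ is bounded above. As in \cite{T24}, the perturbation $U$ is symmetric, and superharmonic and locally integrable in each variable. We take $U=0$, and drop it from the notation, unless we say otherwise.

The background density is $\Delta W/c_d$. A dilation turns density $m$ into density $1$ and $\beta$ into $\beta m^{1-2/d}$. We therefore normalize the density to $1$ and center our balls at the origin. The model potential is $w(x)=\frac{c_d}{2d}|x|^2$. Upper bounds will be proved under the condition
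\begin{equation}\label{e.A}\tag{A}
\Delta W\leq c_d\quad\text{on }\R^d.
\end{equation}
For two-sided bounds we assume instead that the origin lies in the bulk:
\begin{equation}\label{e.B}\tag{B}
W=N^{2/d}V(N^{-1/d}\,\cdot),\qquad 0\text{ is interior to the droplet of }V,\qquad\Delta V(0)=c_d.
\end{equation}
In \eqref{e.B}, the potential $V\in C^3$ is fixed, grows at least like a positive power of $|x|$, and satisfies on its droplet the hypotheses of the local law \cite[Theorem 1]{AS21}. These hypotheses hold under the conditions stated before \cite[Theorem 6]{T24}, and in particular for $V=w$. Our results under \eqref{e.B} cover volumes up to $cN^a$. The exponent $a=a(d)>0$ is fixed in Lemma \ref{l.regular}, and we may take $a=1$ if $\Delta V$ is constant near the origin.

Two quantities enter the answer. Given a configuration $Y$ of $k$ points, let $u_Y$ be the smallest lower semicontinuous function $u\geq0$ with $\Delta u\leq c_d(1-Y)$. By the theory of partial balayage \cite{S82,GS94}, the \emph{screening region} $\Omega_Y=\{u_Y>0\}$ is a bounded open set of volume $k$, and
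\[
u_Y=\g*(Y-\1_{\Omega_Y}).
\]
Write $\cE^W(\nu)=\frac12\iint\g(x-y)\,\nu(dx)\nu(dy)+\int W\,d\nu$, and abbreviate $\cE=\cE^w$ and $\cE(\Omega)=\cE(\1_\Omega)$. The first quantity is the \emph{screened energy}
\[
\cF(Y)=\cH^w(Y)-\cE(\Omega_Y).
\]
It is the Coulomb energy of the neutral system $Y-\1_{\Omega_Y}$, by Lemma \ref{l.screen}. The second is the free energy per particle. With $L$ defined by $|B_L|=k$, it is
\begin{equation}\label{e.f}
f=-\lim_{k\to\infty}\frac{\log\sK_k}{\beta k},\qquad \sK_k=\frac1{k!}\int_{(\R^d)^k}e^{-\beta(\cH^w(Y)-\cE(B_L))}\,dy_1\cdots dy_k.
\end{equation}
The limit is known to exist \cite{LS17}, and this will also follow from Proposition \ref{p.f}.

\subsection{A model computation.}\label{s.model}
Our upper bounds come from a version of the isotropic averaging method of \cite{L21,T24,T25} in which the displaced particles are correlated and their entropy is kept exactly.

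Let $\lambda=\sum_{k\geq0}\frac1{k!}dx_1\cdots dx_k$, a measure on finite configurations, and let $\gamma$ be the density of the gas with respect to $\lambda$. For a weight $\chi:\R^d\to[0,\infty)$, put
\[
\rho^\chi(Y)=\int\gamma(Y\cup X')\prod_{x\in X'}\chi(x)\,\lambda(dX'),\qquad\Lambda^\chi(Y)=\log\rho^\chi(Y)+\beta\cH^w(Y).
\]
We omit $\chi$ when $\chi\equiv1$, so that $\rho(Y)$ is the usual $k$-point function. The interactions within $Y$ cancel in $\Lambda^\chi$, which is therefore defined even when $Y$ has repeated points. By \cite[Theorem 2]{T24}, for any $U$,
\begin{equation}\label{e.ruelle}
\rho(Y)\leq C^{|Y|},\qquad\rho(\{x,y\})\leq Ce^{-\beta\max(\g(x-y),0)},
\end{equation}
where $C$ depends only on $d$, $\beta$ and an upper bound for $\Delta W$. The first inequality is the one-point bound of that theorem, applied successively to conditioned gases. Integrating over a pair $(Z,X')$ against $\lambda\otimes\lambda$ amounts to integrating over $X=Z\cup X'$ and summing over its subsets. Hence, for a second weight $\omega$,
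\begin{equation}\label{e.thin}
\int\rho^\chi(Z)\prod_{z\in Z}\omega(z)\,\lambda(dZ)=\E\prod_{x\in X}(\omega+\chi)(x)\leq\exp\Big(C\int(\omega+\chi-1)_+\Big).
\end{equation}
If a random configuration $Z$ has density $\pi$ with respect to $\lambda$, we write $\Ent(Z)=\E\log\pi(Z)$. Jensen's inequality gives, for $F\geq0$,
\begin{equation}\label{e.gibbs}
\E\log F(Z)\leq\Ent(Z)+\log\int F\,d\lambda.
\end{equation}

Now let $U=0$. We replace the $k$ points $Y$ by a random $k$-point configuration $Z$ with finite entropy and mean energy, whose intensity $\nu$ is bounded and integrates $w+|W|$. Set $u=\g*(Y-\nu)$. For fixed $X'$, the function $\log\gamma(Y\cup X')+\beta\cH^w(Y)$ is affine in the measure $Y$, so it equals
\[
\E\big[\log\gamma(Z\cup X')+\beta\cH^w(Z)\big]-\beta\sum_{x\in X'}u(x)+\beta\int(W-w)\,d(\nu-Y).
\]
Apply \eqref{e.gibbs} with $F(Z)=\gamma(Z\cup X')\prod_Z\omega$, exponentiate, integrate over $X'$, and use \eqref{e.thin} with $\chi=e^{-\beta u}$. For every $\omega>0$ we obtain
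\begin{equation}\label{e.model}
\begin{split}
\Lambda(Y)\leq{}&\Ent(Z)+\beta\,\E\cH^w(Z)+\beta\int(W-w)\,d(\nu-Y)\\
&-\int\log\omega\,d\nu+C\int(\omega+e^{-\beta u}-1)_+.
\end{split}
\end{equation}
Suppose that $u\geq0$ and that $\nu$ and $\omega$ are close to $\1_{\Omega_Y}$. Then the third term is nonpositive under \eqref{e.A}. The last two terms are concentrated where $u$ is small, which for a dense cluster is near $\pa\Omega_Y$. What remains is the free energy of $Z$.

\subsection{JLM laws.}
Jancovici, Lebowitz and Manificat \cite{JLM93} predicted the leading exponential order of the probability of large charge fluctuations. In the high density regime, Thoma \cite[Theorem 1]{T24} proved that, for $R\geq1$, $Q\geq CR^d$ and any $U$,
\begin{equation}\label{e.thoma}
\log\P^{W,U}_{N,\beta}(X(B_R)\geq Q)\leq
\begin{cases}-\frac\beta4Q^2\log(Q/R^2)+CQ^2&\text{if }d=2,\\
-2^{-d}\beta R^{2-d}Q(Q-1)&\text{if }d\geq3.\end{cases}
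\end{equation}
Tail bounds in the bulk had been obtained by Armstrong and Serfaty \cite{AS21}, and bounds uniform at high temperature appear in \cite{T25}. Nishry and Yakir \cite{NY24} proved the JLM exponents for the hierarchical gas. When $d=\beta=2$, the determinantal structure gives the exact rate \cite{Sh06} and finer expansions for related events \cite{CMV16,FL22,K25}.

We go beyond the leading order at every temperature. Define
\[
\sP(Q,R)=\frac{e^{\beta fQ}}{Q!}\int_{(B_R)^Q}e^{-\beta\cF(Y)}\,dy_1\cdots dy_Q,
\]
which depends neither on $N$ nor on $W$. In the next three theorems, $\ep>0$ is fixed, $R>0$, $Q_0=|B_R|$, and $Q\geq(1+\ep)Q_0$ is an integer.

\begin{theorem}[High Density JLM Law up to Surface Order]\label{t.main}
Under \eqref{e.A}, we have for every $N$
\[
\P^W_{N,\beta}(X(B_R)\geq Q)\leq e^{CQ^{1-1/d}}\,\sP(Q,R),
\]
where $C$ depends only on $d,\beta,\ep$. Under \eqref{e.B}, we have for $Q\leq cN^a$
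\[
\big|\log\P^W_{N,\beta}(X(B_R)\geq Q)-\log\sP(Q,R)\big|\leq CQ^{1-1/d},
\]
where $c$ and $C$ may also depend on $V$.
\end{theorem}

The error is proportional to the surface area of the region emptied by the $Q$ particles. In the full generality of \eqref{e.thoma}, an error of this size is impossible in dimension $2$.

\begin{theorem}\label{t.U}
Under \eqref{e.A}, we have for every $N$ and every $U$
\[
\P^{W,U}_{N,\beta}(X(B_R)\geq Q)\leq e^{CQ}\,\sP(Q,R),
\]
where $C$ depends only on $d,\beta,\ep$. If $d=2$ and $R\geq1$ is fixed, then for every large $Q$ there is such a gas for which the left side is at least $e^{\beta Q/8-C_R\sqrt Q}\,\sP(Q,R)$.
\end{theorem}

Our standing assumptions on $W$ cost nothing here, since $W-w$ can be absorbed into $U$. To compare with \eqref{e.thoma}, define $L$ by $|B_L|=Q$ and put
\[
I=\frac12\int_R^L(Q-|B_r|)^2|\g'(r)|\,dr.
\]

\begin{theorem}\label{t.eval}
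Let $R\geq1$ and let $Q$ be large, depending on $d,\beta,\ep$. If $d=2$, then
\[
\log\sP(Q,R)=-\frac\beta4Q^2\log\frac Q{Q_0}+\frac\beta8(Q-Q_0)(3Q-Q_0)+\Big(\frac\beta2-2\Big)(Q-Q_0)\log\frac QR+O(Q),
\]
and the first two terms add up to $-\beta I$. If $d\geq3$, then
\[
cR^{2-d}Q^{\frac{2d-3}{d-1}}\leq\log\sP(Q,R)+\beta I\leq CR^{2-d}Q^{\frac{2d-3}{d-1}}.
\]
In every dimension, if $R$ is fixed and $Q\to\infty$, then
\begin{equation}\label{e.trap}
\log\sP(Q,R)=\log\P^w_{Q,\beta}(X(B_R)=Q)+O(Q^{1-1/d}).
\end{equation}
\end{theorem}

Thus, up to a surface term, gathering $Q$ particles of a large gas in a fixed ball is as unlikely as gathering all the particles of a $Q$-particle gas. For $d=3$ one has $I=(Q^2+QQ_0-Q_0^2/5)/(2R)-9Q^2/(10L)$, and the next term has order $Q^{3/2}/R$.

\begin{remark}
A surface tension term is expected in the free energy for general $\beta$; see \cite{CFTW15} for $d=2$. We therefore expect the exponent $1-1/d$ in Theorem \ref{t.main} to be optimal, but we do not prove this. Nor do we treat the other JLM regimes, in which $Q/Q_0\to1$.
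\end{remark}

\subsection{Clustering and the $k$-point function.}
Partition $\R^d$ into the half-open unit cubes with integer corners. For a bounded open set $\Omega$, let $\bd(\Omega)$ be the least number of cubes which cover $\pa\Omega$ and whose closures have a connected union. Put
\[
\bd(Y)=\bd(\Omega_Y)+\int_{\Omega_Y}e^{-\beta u_Y}.
\]
For a dense cluster of $k$ points, $\bd(Y)\leq Ck^{1-1/d}$ by Lemma \ref{l.cluster}.

\begin{theorem}\label{t.kpoint}
Let $Y$ consist of $k\geq1$ distinct points. Under \eqref{e.A},
\[
\log\rho(Y)\leq-\beta\cF(Y)+\beta fk+C\bd(Y).
\]
Under \eqref{e.B}, if $\Omega_Y\subset B_T$ with $T^d\leq cN^a$, then
\[
\big|\log\rho(Y)+\beta\cF(Y)-\beta fk\big|\leq C\bd(Y).
\]
The constants depend only on $d$ and $\beta$, and on $V$ under \eqref{e.B}.
\end{theorem}

Upper bounds for fixed $k$ were proved in \cite[Theorem 2]{T24}. The system $Y-\1_{\Omega_Y}$ is the ``Onsager molecule'' used by Rosenfeld \cite{R94} to approximate correlations at strong coupling. The relation between short-range correlations and free energies goes back at least to Jancovici \cite{J77}. Lieb, Rougerie and Yngvason \cite{LRY19} used screening regions to prove incompressibility estimates.

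The main step of the proof, in Section \ref{s.cut}, cuts exactly $k$ particles out of the gas, from a prescribed region of volume $k$, at a cost proportional to its boundary. Moving these particles to $Y$ gives the lower bound. Using them as the configuration $Z$ in \eqref{e.model} gives the upper bound.

\subsection{Notation.}
Constants $c,C>0$ may depend on $d,\beta,\ep$, and on $V$ under \eqref{e.B}. We write $X_D=X\cap D$, and $K$ always denotes a unit cube of the grid. For a compactly supported signed measure of mass zero, we set
\[
\|\nu\|^2=\iint\g(x-y)\,\nu(dx)\nu(dy)=c_d^{-1}\int|\nabla\g*\nu|^2.
\]
Then $\|\dv J\|^2\leq c_d\int|J|^2$ for compactly supported vector fields $J$. When a set $\Omega$ is under discussion, $\delta=\dist(\cdot,\pa\Omega)$ and $\delta_K=\inf_K\delta$. We often use that
\[
\sum_K(1+\delta_K)^{-d-1}\leq C\bd(\Omega).
\]
Finally, fix a smooth radial probability density $\phi$ supported in $B_1$. The function $\sv=\g-\g*\phi*\phi$ is nonnegative, integrable and supported in $B_2$. We put $\sV(X)=\frac12\sum_{i\ne j}\sv(x_i-x_j)$.

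\section{Screening Regions}
This section collects the deterministic facts we need. Let $Y=\{y_1,\dots,y_k\}$ and $|B_L|=k$. For a compactly supported signed measure $\tau$ of mass $k$, define
\[
\sF(Y,\tau)=\frac12\sum_{i\ne j}\g(y_i-y_j)-\sum_i\g*\tau(y_i)+\frac12\iint\g(x-y)\,\tau(dx)\tau(dy).
\]
For a bounded set $A$ of volume $k$, let $\zeta_A=\g*\1_A+w$, so that $\Delta\zeta_A=c_d\1_{A^c}$. If $\nu$ has mass $k$, expanding the quadratic forms gives
\begin{equation}\label{e.split}
\begin{aligned}
\cE(\nu)&=\cE(A)+\int\zeta_A\,d(\nu-\1_A)+\tfrac12\|\nu-\1_A\|^2,\\
\cH^w(Y)&=\cE(A)+\int\zeta_A\,d(Y-\1_A)+\sF(Y,\1_A).
\end{aligned}
\end{equation}
If $\tilde Y$ is obtained by spreading each $y_i$ uniformly over $\pa B_{r_i}(y_i)$, Newton's theorem gives Onsager's inequality (see \cite{LN75})
\begin{equation}\label{e.onsager}
\sF(Y,\tau)\geq\frac12\|\tilde Y-\tau\|^2-\frac12\sum_i\g(r_i)-\sum_i\int(\g(x-y_i)-\g(r_i))_+\,\tau(dx).
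\end{equation}

\begin{lemma}\label{l.screen}
Let $\Omega=\Omega_Y$.
\begin{enumerate}
\item[(a)] $\cF(Y)=\sF(Y,\1_\Omega)\leq\sF(Y,\1_A)$ for every bounded $A$ of volume $k$.
\item[(b)] If $\nu$ is a signed measure of finite energy and $\g*(Y-\nu)$ is nonnegative and compactly supported, then $\cE(\Omega)\leq\cE(\nu)$.
\item[(c)] If $|x'-y|<|x-y|$ for all $y\in Y$, then $u_Y(x')\geq u_Y(x)$.
\item[(d)] If $Y\subset B_R$, then $B_{L-2R}\subset\Omega\subset B_{L+2R}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Integration by parts gives $\int\zeta_\Omega\,d(Y-\1_\Omega)=-\int_{\Omega^c}u_Y=0$, so the equality in (a) follows from \eqref{e.split}. The inequality follows from
\[
\sF(Y,\1_A)=\sF(Y,\1_\Omega)+\int u_Y(\1_\Omega-\1_A)+\tfrac12\|\1_\Omega-\1_A\|^2.
\]
Similarly, $\int\zeta_\Omega\,d(\nu-\1_\Omega)=\int_{\Omega^c}\g*(Y-\nu)\geq0$, which proves (b).

Part (c) is the reflection argument of \cite{GS94}. Let $u^*$ be the reflection of $u_Y$ in the hyperplane bisecting $x$ and $x'$. On the side containing $x$, which contains no point of $Y$, replace $u_Y$ by $\min(u_Y,u^*)$. The new function $u$ satisfies $\Delta u\leq c_d(1-Y)$ off the hyperplane. It also satisfies the corresponding mean value inequality on the hyperplane, because $u\leq u_Y$ with equality there. Minimality gives $u=u_Y$, which is (c).

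In particular, $x\in\Omega$ implies $B_{|x|-2R}\subset\Omega$, and $x'\notin\Omega$ implies $\Omega\subset B_{|x'|+2R}$. Comparing volumes proves (d).
\end{proof}

Let $\theta>0$ be smaller than a suitable dimensional constant. We call $Y$ a \emph{$\theta$-cluster} if
\[
Y\subset B_{(1-2\theta)L}\qquad\text{and}\qquad u_Y\geq\theta^3L^2\ \text{ on }\overline B_{(1-\theta)L}.
\]

\begin{lemma}\label{l.cluster}
Every $Y\subset B_{\theta L/4}$ is a $\theta$-cluster. If $Y$ is a $\theta$-cluster and $\Omega=\Omega_Y$, then outside $B_{(1-\theta)L}$ the function $u_Y$ is radially nonincreasing and $|\nabla u_Y|\leq CL$. Moreover,
\[
u_Y\geq c\delta^2\ \text{ in }\Omega,\qquad|\Omega\cap\{\delta\leq t\}|\leq CL^{d-1}t,\qquad\bd(Y)\leq Ck^{1-1/d}.
\]
Here the constants depend on $\theta$.
\end{lemma}
\begin{proof}
Let $Y\subset B_{\theta L/4}$, $r=(1-\theta/2)L$ and $|x|\leq(1-\theta)L$. By Lemma \ref{l.screen}(c), $u_Y(x)$ is at least the mean of $u_Y$ over $\pa B_r$. This mean is
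\begin{equation}\label{e.radial}
\int_r^\infty|\g'(s)|(k-|\Omega\cap B_s|)\,ds\geq\int_r^L|\g'(s)|(k-|B_s|)\,ds\geq c(L-r)^2,
\end{equation}
with $c$ dimensional. The first claim follows.

Now let $Y$ be a $\theta$-cluster, so that $\overline B_{(1-\theta)L}\subset\Omega\subset B_{3L}$. The gradient bound is immediate from $u_Y=\g*(Y-\1_\Omega)$. For $|x|\geq(1-\frac32\theta)L$ and $y\in Y$ we have $(x-y)\cdot x\geq c|x-y||x|$. By Lemma \ref{l.screen}(c), near such a point $u_Y$ is nonincreasing in every direction within a fixed angle of $x$. Hence $L^{-1}\pa\Omega$ is a radial graph with bounded Lipschitz constant. This bounds the volume of the boundary layer and gives $\bd(\Omega)\leq CL^{d-1}$.

For $x_0\in\pa\Omega$ and $r<\theta L$ we have $\max_{\overline B_r(x_0)}u_Y\geq\frac{c_d}{2d}r^2$. Indeed, apply the maximum principle to $u_Y-w(\cdot-x_1)$ in $\Omega\cap B_r(x_1)$, and let $x_1\in\Omega$ tend to $x_0$. The monotonicity in a cone then gives $u_Y(x_0-tx_0/|x_0|)\geq ct^2$ for $t\leq cL$. The rest of $\Omega$ is covered by radial monotonicity and the definition of a cluster. Thus $u_Y\geq c\delta^2$, and $\int_\Omega e^{-\beta u_Y}\leq CL^{d-1}$.
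\end{proof}

\section{Cutting Out Particles}\label{s.cut}
In this section $U=0$. We select a set $S\subset X$ which agrees with $X_\Omega$ except near $\pa\Omega$, and which is locally neutral with respect to $\1_\Omega$. To do so, we let the background charge in $\Omega$ flow along the electric field until particles absorb it. This is a variant of gravitational allocation \cite{NSV07,CPPR10}. It selects a fraction of each particle, and we round the fractions by systematic sampling \cite{M49}. The construction plays the role of the screening procedure of \cite{AS21}, but it does not move any particle.

\subsection{The electric field.}
Put
\[
n=X*\phi,\qquad\sE=c_d^{-1}\nabla(\g*n+W),\qquad\text{so that}\quad\dv\sE=c_d^{-1}\Delta W-n.
\]
Let $\alpha$ be a large exponent. For $T\geq1$, we call the gas \emph{$T$-regular} if $\E|x_1|<\infty$ and, for all $x\in B^*:=B_{10dT}$,
\[
|\Delta W(x)-c_d|\leq T^{-\alpha},\qquad\E\sup_{B_1(x)}|\sE|^q\leq C_q\quad\text{for all }q\geq1.
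\]
Below, $p$ denotes an exponent which may decrease from line to line, and which can be made as large as we wish by increasing $\alpha$. Only finitely many conditions on $p$ are imposed for general regular gases, so $\alpha$ can be fixed in terms of $d$.

\begin{lemma}\label{l.regular}
Under \eqref{e.B}, the gas is $T$-regular whenever $1\leq T^d\leq cN^a$, with constants depending only on $d,\beta,V$. Here $a=1/(\alpha+1)$, or $a=1$ if $\Delta V$ is constant near $0$.
\end{lemma}
\begin{proof}
The first moment is finite by the growth of $V$, and $|\Delta W-c_d|\leq CTN^{-1/d}$ on $B^*$. It remains to bound the field.

Let $\mu$ be the blown-up thermal equilibrium density. It satisfies $\g*\mu+W+\beta^{-1}\log\mu=\mathrm{const}$, and by hypothesis it is bounded above and below on the droplet. Thus, up to an additive constant, $\g*\mu+W$ is bounded and has bounded Laplacian in $B_{cN^{1/d}}$. Interior estimates then bound its gradient, and hence that of $\g*\mu*\phi+W$.

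Let $\Phi=\g*(X-\mu)$, and let $\square$ be the cube of a large fixed side length centered at $x\in B^*$. By \cite[Theorem 1(1) and Lemma B.2]{AS21}, the localized energy $\sF^\square$ of that paper satisfies
\[
\E e^{\frac\beta2\sF^\square}\leq C,\qquad\int_\square|\nabla\Phi_{\mathsf r}|^2\leq4c_d\,\sF^\square+CX(\square).
\]
Here $\Phi_{\mathsf r}$ is obtained from $\Phi$ by spreading each particle over a sphere of radius at most $1$. Spreading one particle changes $\nabla\Phi$ by at most $C$ in $L^1$, and only inside its sphere. Therefore
\[
\sup_{B_1(x)}|\sE|\leq C\big(1+\|\nabla\Phi_{\mathsf r}\|_{L^2(\square)}+X(\square)\big).
\]
All moments of $X(\square)$ are bounded by \eqref{e.ruelle}, and the lemma follows.
\end{proof}

We will compute energies from two formulas. First, for any configuration $Z$,
\begin{equation}\label{e.smear}
\cH^W(Z)=\cE^W(Z*\phi)+\sV(Z)-\sum_{z\in Z}c_W(z),\qquad c_W=W*\phi-W+\tfrac12\g*\phi*\phi(0).
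\end{equation}
The function $c_w$ is a constant, and $c_W=c_w+O(T^{-\alpha})$ on $B_{4T}$ for a $T$-regular gas. Second, for a compactly supported field $J\in L^2$,
\begin{equation}\label{e.field}
\cE^W(n-\dv J)-\cE^W(n)=c_d\int\sE\cdot J+\frac12\|\dv J\|^2\leq\frac{c_d}2\int\big(|\sE+J|^2-|\sE|^2\big).
\end{equation}

\subsection{The selection.}
For the rest of the section the gas is $T$-regular, $T$ is larger than a suitable constant, $\Omega\subset B_T$ is open with integer volume $k\geq1$, and $\bd=\bd(\Omega)$.

\begin{proposition}\label{p.cut}
There is an event $\cG$, determined by $X$, with $\P(\cG^c)\leq CT^{-p}$. Using auxiliary randomness, one can construct a subset $S\subset X_{B_{4T}}$ and a field $J=\1_\Omega\sE+J'$ supported in $B^*$ with the following properties. Off $\cG$ we have $S=\varnothing$ and $J'=0$. On $\cG$,
\[
|S|=k,\qquad\dv J=\1_\Omega-S*\phi.
\]
Moreover, for every cube $K$,
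\begin{equation}\label{e.cutS}
\P\big((S\triangle X_\Omega)\cap K\ne\varnothing\big)\leq C(1+\delta_K)^{-p},
\end{equation}
and the numbers $j_K=(\E\int_K|J'|^2)^{1/2}$ satisfy
\begin{equation}\label{e.cutJ}
\sup_Kj_K\leq C,\qquad\sum_Kj_K\leq C\bd.
\end{equation}
\end{proposition}
\begin{proof}
Let $\cG=\{\sup_{B_{3T}}|\sE|\leq\sqrt T\}$. Its complement is controlled by a union bound. We work on $\cG$.

\emph{Step 1: a fractional selection.} Let $0\leq\vartheta\leq1$ be a smooth cutoff which equals $1$ on $B_{2T}$, is supported in $B_{3T}$, and satisfies $|\nabla\vartheta|\leq C/T$. Let $\varphi_t$ be the flow of the $C^1$ field $\vartheta\sE$. Define
\[
\tilde s(x)=\int_0^\infty e^{-t}\,\1_\Omega(\varphi_{-t}x)\,dt,\qquad s=\vartheta\tilde s\in[0,1].
\]
Then $\vartheta\sE\cdot\nabla\tilde s=\1_\Omega-\tilde s$ in the weak sense, so
\begin{equation}\label{e.resolvent}
\dv(s\sE)=\1_\Omega-sn+\varrho,\qquad\varrho=\tilde s\,\big(c_d^{-1}\vartheta\Delta W-1+\nabla\vartheta\cdot\sE\big).
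\end{equation}
A trajectory starting at $x$ must travel a distance $\delta(x)$ before it meets $\pa\Omega$. Hence
\[
|s-\1_\Omega|(x)\leq|\tilde s-\1_\Omega|(x)\leq\exp\Big(-\delta(x)\big/\sup_{B_{\delta(x)}(x)}|\vartheta\sE|\Big).
\]
In particular $\tilde s\leq e^{-\sqrt T}$ outside $B_{2T}$. So $\varrho$, which is supported in $B_{3T}$, is $O(T^{-\alpha})$. Also, outside an event of probability $C(1+\delta_K)^{-p}$, the supremum above is at most $(1+\delta_K)^{1/2}$ for all $x\in K+B_1$. Consequently
\begin{equation}\label{e.sdecay}
\E\Big[\1_\cG\sup_{K+B_1}|s-\1_\Omega|\Big]\leq C(1+\delta_K)^{-p}.
\end{equation}

\emph{Step 2: rounding.} Let $x_i$ range over $X_{B_{4T}}$. There are at least $k$ such particles, by the divergence theorem for $\sE$ in $B_{3T}$. Put $\phi_i=\phi(\cdot-x_i)$ and $s_i^0=\int s\phi_i\in[0,1]$. By \eqref{e.resolvent}, $\sum s_i^0=k+\int\varrho$. We can therefore choose $s_i\in[0,1]$ with
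\[
\sum_is_i=k,\qquad\sum_i|s_i-s_i^0|\leq CT^{d-\alpha}.
\]

Take a family of cubes realizing $\bd$. After projecting it coordinatewise, we may assume that it lies in $[-T-2,T+2]^d$. Walking around a spanning tree lists the family as $K_1,\dots,K_m$, where consecutive cubes touch and each cube occurs at most $3^d$ times. Choose $j(i)$ so that $K_{j(i)}$ contains a point of $\pa\Omega$ nearest to $x_i$, and label the particles so that $j(i)$ is nondecreasing. With $\upsilon$ independent and uniform on $[0,1)$, set
\[
\xi_i=\Big\lfloor\upsilon+\sum_{l\leq i}s_l\Big\rfloor-\Big\lfloor\upsilon+\sum_{l<i}s_l\Big\rfloor\in\{0,1\},\qquad S=\{x_i:\xi_i=1\}.
\]
Then $|S|=k$, $\E[\xi_i\mid X]=s_i$, and all partial sums of $s_i-\xi_i$ lie in $(-1,1)$. Since $\delta\leq5T$ on $B_{4T}$, the estimate \eqref{e.cutS} follows from \eqref{e.sdecay} and the moment bounds on $X(K)$. In the same way, the numbers $\ep_i=\sup_{B_1(x_i)}|s-\xi_i|$ satisfy
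\begin{equation}\label{e.eps}
\E\Big[\1_\cG\Big(\sum_{x_i\in K}\ep_i\Big)^2\Big]\leq C(1+\delta_K)^{-p}.
\end{equation}

\emph{Step 3: the field.} By \eqref{e.resolvent}, we need $J-s\sE$ to have divergence $\sum_i(s-\xi_i)\phi_i-\varrho$. We write this function as
\[
\sum_i\Big[(s-\xi_i)\phi_i-(s_i^0-\xi_i)\1_{K_{j(i)}}\Big]+\sum_{j<m}\Big[t_j(\1_{K_j}-\1_{K_{j+1}})\Big]+\Big[\sum_i(s_i^0-s_i)\1_{K_{j(i)}}-\varrho\Big],
\]
where $t_j=\sum_{i:\,j(i)\leq j}(s_i-\xi_i)\in(-1,1)$. Each bracket has mean zero. By solving a Neumann problem, a function $F$ of mean zero supported in a ball of radius $r$ can be written as the divergence of a field supported in that ball, with $L^2$ norm at most $Cr\|F\|_{L^2}$. We do this for each bracket, and define $J$ by adding the resulting fields to $s\sE$.

The field attached to $x_i$ is supported in a ball of radius $\delta(x_i)+C$ about $x_i$, and has norm at most $C(1+\delta(x_i))\ep_i$. By \eqref{e.eps}, the particles of a cube $K'$ thus contribute at most $C(1+\delta_{K'})^{-p}$ to $j_K$, and only when $\dist(K,K')\leq\delta_{K'}+C$. These contributions obey \eqref{e.cutJ}. There are at most $C\bd$ fields from the second sum, with bounded norms, supports of bounded diameter and bounded overlap. The last field has norm at most $CT^{d+1-\alpha}$. Finally, $(s-\1_\Omega)\sE$ is controlled by \eqref{e.sdecay} and H\"older's inequality.
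\end{proof}

Write $X'=X\setminus S$ and $\hE=\E[\,\cdot\mid\cG]$. For $x\in X$ let $\sv_x=\sum_{x'\in X\setminus\{x\}}\sv(x-x')$. By \eqref{e.ruelle}, all moments of $\sum_{x\in X_K}\sv_x$ are bounded. So \eqref{e.cutS} and the Cauchy--Schwarz inequality give
\begin{equation}\label{e.misplaced}
\E\sum_{x\in(S\triangle X_\Omega)\cap K}\big(\delta(x)+X(B_2(x))+\sv_x\big)\leq C(1+\delta_K)^{-p}.
\end{equation}
Define the \emph{local energy} of a set $D\subset B^*$ by
\[
e(D)=\E\Big[\frac{c_d}2\int_D|\sE|^2+\frac12\sum_{x\in X_D}\sv_x\Big]-c_w|D|.
\]
Conditioning on $\cG$ changes this expectation by at most $CT^d\P(\cG^c)^{1/2}\leq C$. Hence \eqref{e.misplaced} and \eqref{e.cutJ} yield
\begin{equation}\label{e.local}
\hE\Big[\frac{c_d}2\int_\Omega|\sE|^2+\frac12\sum_{x\in S}\sv_x\Big]-c_wk=e(\Omega)+O(\bd),\qquad\hE\int|J'|\,(|J'|+|\sE|)\leq C\bd.
\end{equation}
Since $\sv\geq0$, we also have
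\begin{equation}\label{e.V}
\sV(S)\leq\frac12\sum_{x\in S}\sv_x\leq\sV(X)-\sV(X').
\end{equation}

\subsection{Entropy.}
A random subset of $X$ has a bounded density, by \eqref{e.ruelle}, and a finite first moment. All entropies below are therefore finite. With our sign convention, conditioning increases $\Ent$. For disjoint subsets $S_1,S_2$, the joint density of $(S_1,S_2)$ is at most the density of their union. Thus
\begin{equation}\label{e.merge}
\Ent(S_1)+\Ent(S_2\mid S_1)\leq\Ent(S_1\cup S_2),
\end{equation}
with equality when $S_1$ and $S_2$ lie in disjoint deterministic regions.

\begin{lemma}\label{l.entropy}
Let $\delta\geq0$ be any $1$-Lipschitz function. For a random subset $Z\subset X$, put
\[
[Z]=\int e^{-\delta}+\E\sum_{x\in Z}\big(\delta(x)+X(B_2(x))\big).
\]
Then, for every Borel set $D$,
\[
\Ent(X)-\Ent(X\setminus Z)\leq C[Z],\qquad\Ent(Z)\leq\Ent(X_D)+C[Z\triangle X_D].
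\]
\end{lemma}
\begin{proof}
Let $\omega=e^{-\delta}$. By \eqref{e.gibbs} and \eqref{e.thin},
\[
\E\log\rho^\omega(X\setminus Z)\leq\Ent(X\setminus Z)+C\int e^{-\delta}.
\]
On the other hand, averaging each point of $Z$ against $\phi$ raises the energy by at most $C|Z|$. Jensen's inequality and symmetrization then give
\[
\gamma(X)\leq C^{|Z|}\int_{|Z'|=|Z|}\gamma((X\setminus Z)\cup Z')\sum_{\iota:Z\to Z'}\prod_{x\in Z}\phi(\iota(x)-x)\,\lambda(dZ'),
\]
where $\iota$ ranges over bijections. If one term of the sum is nonzero, then the sum is at most $\prod_{x\in Z}CX(B_2(x))$, and $\prod_{Z'}\omega\geq\prod_Ze^{-\delta-1}$. Therefore
\[
\gamma(X)\leq\rho^\omega(X\setminus Z)\prod_{x\in Z}Ce^{\delta(x)}X(B_2(x)).
\]
Taking logarithms and expectations proves the first inequality.

For the second, let $Z_-=X_D\setminus Z$ and $Z_+=Z\setminus X_D$, so that $Z\cup Z_-=X_D\cup Z_+$. By \eqref{e.merge},
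\[
\Ent(Z)+\Ent(Z_-\mid Z)\leq\Ent(X_D)+\Ent(Z_+\mid X_D).
\]
The conditional form of \eqref{e.gibbs}, with $F=\prod\omega$, gives $\Ent(Z_-\mid Z)\geq-[Z_-]$. Since $X\setminus Z_+$ determines $X_D$, we also have
\[
\Ent(Z_+\mid X_D)\leq\Ent(Z_+\mid X\setminus Z_+)\leq\Ent(X)-\Ent(X\setminus Z_+)\leq C[Z_+].\qedhere
\]
\end{proof}

Order the cubes lexicographically. Let $\sh(K)$ be the conditional entropy of $X_K$ given the particles in all earlier cubes, and extend $\sh$ additively to finite unions of cubes. We have $-1\leq\sh(K)\leq C$, by \eqref{e.gibbs} and by Lemma \ref{l.entropy} with $Z=X_K$ and $\delta=\dist(\cdot,K)$. Let $A$ be the union of the cubes contained in $\Omega$. The set $\Omega\setminus A$ meets at most $\bd$ cubes, so $|A|=k+O(\bd)$ and $e(A)=e(\Omega)+O(\bd)$. The chain rule gives
\begin{equation}\label{e.chain}
\Ent(X_A)\leq\sh(A)\leq\Ent(X)-\Ent(X_{A^c}).
\end{equation}
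We call a weight $0<\chi\leq1$ \emph{adapted} to $\Omega$ if $-\log\chi\leq C(1+\delta)$ on $\Omega$ and $-\log\chi\leq Ce^{-\delta}$ off $\Omega$.

\begin{proposition}\label{p.insert}
Let $\hat S$ have the law of $S$ given $\cG$. Then
\begin{equation}\label{e.entS}
\Ent(\hat S)\leq\sh(A)+C\bd.
\end{equation}
For every configuration $Y$ of $k$ points and every adapted weight $\chi$,
\begin{equation}\label{e.insert}
\log\rho^\chi(Y)\geq\sh(A)-\beta\,\hE\big[\cH^W(Y\cup X')-\cH^W(X)\big]-C\bd.
\end{equation}
With $\beta\cH^w(Y)$ added to both sides, this also holds when $Y$ has repeated points.
\end{proposition}
\begin{proof}
By \eqref{e.misplaced} we have $[S\triangle X_A]\leq C\bd$, and $X'\triangle X_{A^c}=S\triangle X_A$. Lemma \ref{l.entropy} and \eqref{e.chain} give
\[
\Ent(S)\leq\sh(A)+C\bd,\qquad\Ent(X)-\Ent(X')\geq\sh(A)-C\bd.
\]
Since $|\sh(A)|\leq CT^d$, dividing these bounds by $\P(\cG)$ only changes $C$. Now \eqref{e.entS} follows from $\Ent(S)\geq\P(\cG)\Ent(\hat S)-\log2$.

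Let $\gamma'$ be the density of $X'$. Off $\cG$ we have $X'=X$ and $\gamma'(X')=\gamma(X)$, because $\cG$ is determined by $X$. Hence $\Ent(X)-\Ent(X')=\P(\cG)\,\hE\log(\gamma(X)/\gamma'(X'))$. Moreover,
\[
\rho^\chi(Y)\geq\P(\cG)\,\hE\Big[\frac{\gamma(X)}{\gamma'(X')}\,e^{-\beta(\cH^W(Y\cup X')-\cH^W(X))}\prod_{x\in X'}\chi(x)\Big].
\]
Apply Jensen's inequality, and note that $\hE\sum_{X'}\log\chi\geq-C\bd$ by \eqref{e.misplaced} and \eqref{e.ruelle}.
\end{proof}

\section{Free Energy and Correlation Estimates}
In this section we prove Theorem \ref{t.kpoint}. The local free energy $\psi=\sh+\beta e$ is additive over cubes. We first compare it with that of a randomly translated quadratic gas. As in \cite{LLS19}, the random translation also produces a trial state whose intensity is known exactly. The constant $f$ constructed below is identified with \eqref{e.f} in Proposition \ref{p.f}.

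If $\kappa$ is a radial probability measure with finite moments of all orders, then $\g_\kappa:=\g-\g*\kappa$ is nonnegative and has finite moments of all orders. Integrating Green's formula over the radius gives
\begin{equation}\label{e.green}
F*\kappa-F=c_d^{-1}\Delta F*\g_\kappa
\end{equation}
for $F=W$, $F=w$ and $F=\zeta_\Omega$.

\begin{proposition}\label{p.reference}
There are a constant $f$ and a radial probability measure $\kappa$ with finite moments of all orders, depending only on $d$ and $\beta$, such that the following holds for every bounded open set $\Omega$ of integer volume $k\geq1$.
\begin{enumerate}
\item[(a)] There is a random $k$-point configuration $Z$ with intensity $\1_\Omega*\kappa$ and
\[
\Ent(Z)+\beta\,\E\cH^w(Z)\leq\beta\cE(\Omega)+\beta fk+C\bd(\Omega).
\]
\item[(b)] If a gas is $T$-regular, with $T$ large and $\Omega\subset B_T$, then $\psi(A)\geq\beta fk-C\bd(\Omega)$.
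\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: definition of $f$ and $\kappa$.} Let $T'\to\infty$. By Lemma \ref{l.regular} for $V=w$, we can choose $M=M(T')$ so that the gases $\P^z=\P^{w(\cdot-z)}_{M,\beta}$ with $|z|\leq2T'$ are $T'$-regular, with uniform constants and for every $\alpha$. A superscript $z$ refers to these gases. For a fixed cube, $\psi^z(K)$ is bounded and $\psi^z(K+j)=\psi^{z-j}(K)$ for $j\in\mathbb Z^d$. Hence, along a subsequence, there is a constant $f$ such that
\begin{equation}\label{e.fdef}
\frac1{|B_{T'}|}\int_{B_{T'}}\psi^z(K)\,dz\longrightarrow\beta f\quad\text{for every cube }K.
\end{equation}

Let $\varphi^\infty_t$ be the flow of $\sE$ without cutoff. It is complete, because $\sE$ grows linearly. Define a measure $\Pi$ on $\R^d\times\R^d$ by
\[
\int F\,d\Pi=\E^0\sum_{x\in X}\int\phi(x'-x)\int_0^\infty e^{-t}F(x,\,x-\varphi^\infty_{-t}x')\,dt\,dx'.
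\]
It is invariant under simultaneous rotations, and its first marginal has bounded density by \eqref{e.ruelle}. So the measures $\kappa_{T'}=\Pi(B_{T'}\times\cdot)/|B_{T'}|$ are radial and have bounded mass. Along a further subsequence they converge vaguely to a radial measure $\kappa$.

\emph{Step 2: proof of (a).} Apply Proposition \ref{p.cut} to $\P^z$ and $\Omega$. Let $Z_{T'}$ be the mixture of the configurations $\hat S^z$, with $z$ uniform in $B_{T'}$. Now \eqref{e.misplaced} holds for every $p$, so the intensities $\nu_{T'}$ of $Z_{T'}$ have uniformly bounded moments of every order. Let $Z$ be a subsequential limit in law.

On $\cG$, the flows $\varphi_{-t}$ and $\varphi^\infty_{-t}$ agree on $B_{T'}$ for $t\leq\sqrt{T'}$. Since $\E[\xi_i\mid X]=s_i$, for $F\in C_c(\R^d)$ we get
\begin{align*}
\int F\,d\nu_{T'}&=\frac1{|B_{T'}|}\int_{B_{T'}}\int F(x+z)\1_\Omega(x+z-v)\,\Pi(dx,dv)\,dz+o(1)\\
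&=\int F(y)\,\frac{\Pi\big(B_{T'}(y)\times(y-\Omega)\big)}{|B_{T'}|}\,dy+o(1)=\int F\,(\1_\Omega*\kappa_{T'})+o(1).
\end{align*}
Thus $Z$ has intensity $\1_\Omega*\kappa$. Taking for $\Omega$ a ball of volume $1$ shows that $\kappa$ is a probability measure with finite moments.

By \eqref{e.smear}, \eqref{e.split}, \eqref{e.V}, \eqref{e.local} and the bound $\|S*\phi-\1_\Omega\|^2\leq c_d\int|J|^2$,
\[
\hE^z\cH^w(S)\leq\cE(\Omega)+e^z(\Omega)+\hE^z\int\zeta_\Omega\,(S*\phi-\1_\Omega)+C\bd.
\]
Multiply by $\beta$ and add \eqref{e.entS}. Up to a constant, $\Ent+\beta\E\cH^w$ is the relative entropy with respect to $\P^w_{k,\beta}$, so it is convex and lower semicontinuous in the law. Averaging over $z$ and using \eqref{e.fdef}, we find
\[
\Ent(Z)+\beta\,\E\cH^w(Z)\leq\beta\cE(\Omega)+\beta fk+\beta\int_\Omega(\zeta_\Omega*\kappa*\phi-\zeta_\Omega)+C\bd.
\]
By \eqref{e.green}, the integrand is $\1_{\Omega^c}*\g_{\kappa*\phi}$, which is at most $C(1+\delta)^{-d-1}$ on $\Omega$. This proves (a).

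\emph{Step 3: proof of (b).} We insert the particles cut out of the given gas into $\P^z$. Let $Y$ and $J=\1_\Omega\sE+J'$ be the selected set and the field for the given gas. Let $X=S\cup X'$ and $J^z$ belong to an independent copy of $\P^z$, with $T'\geq T$, and write $\cH^z$ for its energy. All expectations in this step are conditioned on the two good events.

Replacing $S$ by $Y$ changes the smeared density by $-\dv(J-J^z)$. The field $\sE^z+J-J^z$ equals $\1_{\Omega^c}\sE^z+\1_\Omega\sE$, up to two remainders which satisfy \eqref{e.cutJ}. The mean of $\sum_{y\in Y}\sum_{x\in X'}\sv(y-x)$ is at most $C\bd$. Indeed, $Y$ and $X'$ are independent with bounded intensities, and by \eqref{e.misplaced} one of the two intensities has mass at most $C(1+\delta_K)^{-p}$ within distance $2$ of each cube $K$. Hence \eqref{e.smear}, \eqref{e.field}, \eqref{e.V} and \eqref{e.local} give
\[
\E\big[\cH^z(Y\cup X')-\cH^z(X)\big]\leq e(\Omega)-e^z(\Omega)+C\bd.
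\]

Let $\chi=\frac12e^{-\delta}$ on $\Omega$ and $\chi=1-\frac12e^{-\delta}$ off $\Omega$, and let $\omega=1-\chi$. The weight $\chi$ is adapted, and $\E\sum_Y\log\omega\geq-C\bd$ by \eqref{e.misplaced}. With $\rho^\chi$ computed in $\P^z$, the inequalities \eqref{e.gibbs}, \eqref{e.thin} and \eqref{e.entS} give
\[
\E\log\rho^\chi(Y)\leq\Ent(Y)+C\bd\leq\sh(A)+C\bd.
\]
Comparing with \eqref{e.insert} for $\P^z$, we obtain $\psi^z(A)\leq\psi(A)+C\bd$. Average over $z$ and use \eqref{e.fdef}.
\end{proof}

\begin{proposition}\label{p.lower}
Suppose that the gas is $T$-regular with $T$ large. Let $Y$ consist of $k$ points, possibly repeated, with $\Omega=\Omega_Y\subset B_T$. For every weight $\chi$ adapted to $\Omega$,
\[
\Lambda^\chi(Y)\geq\beta\cE(\Omega)+\beta fk-C\bd(\Omega).
\]
\end{proposition}
\begin{proof}
We have $\int u_Y=\int w\,d(\1_\Omega-Y)\leq CT^{d+2}$, and so
\[
\int(W-w)\,d(Y-\1_\Omega)=-c_d^{-1}\int(\Delta W-c_d)u_Y=O(1).
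\]
Let $n'=X'*\phi$, so that $n'+\1_\Omega=n+\dv J$ on $\cG$. By \eqref{e.smear},
\begin{align*}
\cH^W(Y\cup X')-\cH^w(Y)&=\cH^W(X')+\int(\g*X'+W-w)\,dY\\
&=\cE^W(n'+\1_\Omega)-\cE(\Omega)+\sV(X')+\sum_{X'}\big(u_Y+\1_\Omega*\g_\phi-c_W\big)+O(1).
\end{align*}
Subtract $\cH^W(X)$, and apply \eqref{e.field} with $-J$, followed by \eqref{e.V} and \eqref{e.local}. This gives
\[
\hE\big[\cH^W(Y\cup X')-\cH^w(Y)-\cH^W(X)\big]\leq-\cE(\Omega)-e(\Omega)+\int(u_Y+\1_\Omega*\g_\phi)\,\rho'+C\bd,
\]
where $\rho'$ is the intensity of $X'$ given $\cG$.

We claim that the integral is at most $C\bd$. We have $\rho'\leq C$, and $\int_{K\cap\Omega}\rho'\leq C(1+\delta_K)^{-p}$ by \eqref{e.misplaced}. This handles $\1_\Omega*\g_\phi$, which is bounded and supported in $\Omega+B_1$. The function $u_Y$ is nonnegative, vanishes off $\Omega$, and satisfies $\Delta u_Y\leq c_d$. The weak Harnack inequality, in a ball of radius $C(1+\delta_K)$ centered on $\pa\Omega$, gives $\|u_Y\|_{L^{1+1/d}(K)}\leq C(1+\delta_K)^{d+2}$. The claim follows from H\"older's inequality on each $K\cap\Omega$.

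Now \eqref{e.insert} gives $\Lambda^\chi(Y)\geq\beta\cE(\Omega)+\psi(A)-C\bd$, and Proposition \ref{p.reference}(b) concludes the proof.
\end{proof}

\begin{proposition}\label{p.f}
The constant $f$ of Proposition \ref{p.reference} satisfies $\log\sK_k=-\beta fk+O(k^{1-1/d})$.
\end{proposition}
\begin{proof}
The lower bound follows from \eqref{e.gibbs} and Proposition \ref{p.reference}(a) with $\Omega=B_L$.

For the upper bound, let $Z$ have law $\P^w_{k,\beta}$, so that $\Ent(Z)+\beta\E\cH^w(Z)=\beta\cE(B_L)-\log\sK_k$. Its intensity $\nu$ is radial and bounded. Apply \eqref{e.model} and Proposition \ref{p.lower} to $Y=k\delta_0$ in the gas $\P^w_{N,\beta}$ with $N$ large, taking $\omega=1-e^{-\beta u}+e^{-|x|}$. We get
\begin{equation}\label{e.Kup}
\log\sK_k+\beta fk\leq CL^{d-1}-\int_{B_{2L}}\log(1-e^{-\beta u})\,d\nu+\int_{B_{2L}^c}|x|\,d\nu.
\end{equation}
Let $M(r)=\nu(B_r^c)$, so that $u(x)=\int_{|x|}^\infty|\g'|M$. For $r\leq2L$, the bound on $\nu$ gives $M\geq M(r)/2$ on $[r,r+cM(r)L^{1-d}]$. Hence $u(x)\geq cM(|x|)^2L^{2-2d}$ in $B_{2L}$. The map $x\mapsto M(|x|)$ sends $\nu$ to Lebesgue measure on $[0,k]$, so the middle term in \eqref{e.Kup} is at most
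\[
-\int_0^\infty\log\big(1-e^{-cm^2L^{2-2d}}\big)\,dm=CL^{d-1}.
\]

For the last term, let $\zeta=\zeta_{B_L}-\zeta_{B_L}(0)\geq c\dist(\cdot,B_L)^2$. By \eqref{e.split} and \eqref{e.onsager}, $\cH^w(Z)-\cE(B_L)\geq\sum_Z\zeta-Ck$. Since $\int e^{-\beta\zeta/2}\leq Ck$ and $\sK_k\geq e^{-Ck}$, it follows that $\E\exp(\frac\beta2\sum_Z\zeta)\leq e^{Ck}$. So $\int\zeta\,d\nu\leq Ck$. As $|x|\leq C\zeta(x)/L$ outside $B_{2L}$, the last term in \eqref{e.Kup} is also at most $CL^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.kpoint}]
Let $\Omega=\Omega_Y$, and note that $\log\rho(Y)+\beta\cF(Y)=\Lambda(Y)-\beta\cE(\Omega)$. Under \eqref{e.B} we may assume that $T$ is large, after decreasing $c$. The lower bound is then Proposition \ref{p.lower} with $\chi\equiv1$.

For the upper bounds, apply \eqref{e.model} with $Z$ from Proposition \ref{p.reference}(a) and $\omega=e^{-\dist(\cdot,\Omega)}$. Here $\nu=\1_\Omega*\kappa$ and $u=u_Y+\1_\Omega*\g_\kappa\geq u_Y$. By the moment bounds on $\kappa$, the last two terms of \eqref{e.model} are at most
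\[
\int_{\Omega^c}\delta\,d\nu+C\int_{\Omega^c}e^{-\delta}+C\int_\Omega e^{-\beta u_Y}\leq C\bd(Y).
\]
By \eqref{e.green}, $\int(W-w)\,d(\nu-Y)=c_d^{-1}\int(\Delta W-c_d)u$. This is nonpositive under \eqref{e.A}. Under \eqref{e.B}, it is at most $CT^{-\alpha}\int u+C\int_{B_{2T}^c}u\leq C$.
\end{proof}

\section{Superharmonic Perturbations}
In this section \eqref{e.A} holds and $U$ is arbitrary. We can no longer prescribe the joint law of the displaced particles, so we move them one at a time. Independent moves suffice when $d\geq3$. When $d=2$ they lose $k\log k$, and we use internal diffusion limited aggregation \cite{LBG92} instead.

The integrand defining $e^{\Lambda(Y)}$ is the exponential of a function which is subharmonic in each $y_i$. Averaging over small disjoint annuli shows that $\Lambda$ is locally bounded above, and that $\rho(Y)\leq C^k$ holds at every point. A compactly supported probability measure $\nu$ is a \emph{Jensen measure} for $y$ if $v(y)\leq\int v\,d\nu$ for all subharmonic $v$ on $\R^d$. By H\"older's inequality, a Jensen measure $\nu$ for $y_1$ satisfies
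\begin{equation}\label{e.jensen}
\Lambda(y_1,y_2,\dots,y_k)\leq\int\Lambda(z,y_2,\dots,y_k)\,\nu(dz).
\end{equation}

\begin{lemma}\label{l.product}
Let $Y=Y'\cup Y''$ have $k$ points, those of $Y'$ being distinct. With $\cF(\varnothing)=0$,
\[
\Lambda(Y)\leq\beta\cE(\Omega_Y)+\beta\cF(Y')+Ck+\1_{d=2}\,\frac\beta2|Y''|\log\diam\Omega_Y.
\]
\end{lemma}
\begin{proof}
Add the points $y_1,y_2,\dots$ of $Y''$ to $Y'$ one at a time. Let $\Omega_0\subset\Omega_1\subset\cdots$ be the successive screening regions, and put $\nu_j=\1_{\Omega_j\setminus\Omega_{j-1}}$. Since $u_Y$ increases with $Y$, the potential $\g*(\delta_{y_j}-\nu_j)$ is nonnegative and compactly supported. Thus $\nu_j$ is a Jensen measure for $y_j$.

Let $Z$ consist of independent points with laws $\nu_j$. By \eqref{e.jensen} and \eqref{e.ruelle}, $\Lambda(Y)\leq Ck+\beta\E\cH^w(Y'\cup Z)$. Since $\g*Y'=\g*\1_{\Omega_0}$ off $\Omega_0$,
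\[
\E\cH^w(Y'\cup Z)=\cF(Y')+\cE(\Omega_Y)-\frac12\sum_j\iint\g(x-y)\,\nu_j(dx)\nu_j(dy).
\]
Each double integral is at least $\g(\diam\Omega_Y)$.
\end{proof}

\begin{proposition}\label{p.idla}
If $d=2$ and $Y$ is a $\theta$-cluster of $k$ points, then $\Lambda(Y)\leq\beta\cE(\Omega_Y)+C_\theta k$.
\end{proposition}
\begin{proof}
By Lemma \ref{l.product}, we may assume that $L$ is large. Let $\Omega=\Omega_Y$, $h=L^{7/4}$ and $D=\{u_Y>h\}$. By Lemma \ref{l.cluster}, $D$ is star-shaped. Let $G$ be its Green function, with the same singularity as $\g$, and write $G\nu=\int_DG(\cdot,y)\nu(dy)$. Then $u_Y=h+G(Y-1)$ in $D$.

In this proof the squares of the grid are closed, and a \emph{site} is a square contained in $\{u_Y>2h\}$. By Lemma \ref{l.cluster}, every point $x$ of a site satisfies
\begin{equation}\label{e.depth}
\dist(x,\pa D)\geq cL^{-1}\min(u_Y(x),L^2)\geq c\max\big(L^{3/4},\delta(x)^2/L\big).
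\end{equation}

\emph{Step 1: aggregation.} Initially all sites are vacant. For $j=1,\dots,k$ in turn, run a Brownian motion $B^j$ from $y_j$ until the first time $\tau_j$ at which it touches a square other than an occupied site. If it touches a vacant site, the particle occupies one such site and then makes an independent jump with law $\phi$. Otherwise it stays where it stopped.

Let $z_j$ be the final position of particle $j$. Write $Z=Z'\cup Z''$, where $Z'$ consists of the particles which occupy sites, and let $A$ be the union of these sites. Given the earlier moves, the law of $z_j$ is a Jensen measure for $y_j$. By \eqref{e.jensen} and Lemma \ref{l.product},
\begin{equation}\label{e.idla0}
\Lambda(Y)\leq\E\Lambda(Z)\leq\beta\,\E\cE(\Omega_Z)+\beta\,\E\cF(Z')+Ck+C\,\E|Z''|\log L.
\end{equation}
By Lemma \ref{l.screen}(a), $\cF(Z')\leq\sF(Z',\1_A)\leq\frac12\|Z'*\phi-\1_A\|^2+\sV(Z')+Ck$. The function $Z'*\phi-\1_A$ is the divergence of a sum of local fields, one for each occupied site, with bounded norms and bounded overlap. The final jumps ensure that $\E\sV(Z')\leq Ck$. Hence $\E\cF(Z')\leq Ck$.

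\emph{Step 2: the potential of the aggregate.} In $D$, define
\[
v=h+G(\1_A+Z''-1)=u_Y+G(\1_A+Z''-Y).
\]
For a square $K\subset D$, we have $0\leq G\1_K\leq C\log L$, and
\[
M_K=\sum_j\Big(G\1_K(B^j_{\tau_j})-G\1_K(y_j)+\pi\int_0^{\tau_j}\1_K(B^j_t)\,dt\Big)
\]
is a sum of $k$ martingale differences. By the Markov property, the occupation times have exponential tails on the scale $\log L$. Burkholder's inequality gives $\|M_K\|_{L^q}\leq C_qL\log L$ for every $q$. So, outside an event of probability $CL^{-10}$, we have $|M_K|\leq L^{3/2}$ for all $K\subset D$. We work outside this exceptional event until the end of Step 3.

If $z$ is within distance $1$ of a site $K'$, the gradient estimate for harmonic functions and \eqref{e.depth} give
\[
|G(x,z)-G\1_{K'}(x)|\leq C\big(|x-z|^{-1}+L^{-3/4}\big)\log L.
\]
We sum this over the occupied sites in two ways. For a pointwise bound, we use $G\geq0$ for the sites near $x$. For an integrated bound, we use that no Brownian motion spends time in a square which is never occupied. The results are
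\begin{equation}\label{e.idla1}
u_Y+G(Z-Y)\geq v-L^{3/2},\qquad\Big|\int_K(v-u_Y)\Big|\leq2L^{3/2}\ \text{ for every unoccupied }K\subset D.
\end{equation}

\emph{Step 3: $v\geq h/2$ and $|Z''|\leq CL^{15/8}$.} The function $v$ satisfies $\Delta v\leq2\pi$, equals $h$ on $\pa D$, and is superharmonic in the interior of $A$. Its minimum $m$ is therefore attained at a point $x_0$ of an unoccupied square $K$. If $\dist(x_0,\pa D)\leq10$, Beurling's estimate gives $m\geq h-G1(x_0)\geq h-CL^{3/2}$. Otherwise, the mean value inequality on $B_2(x_0)$ gives $\int_K(v-m)\leq C$, and \eqref{e.idla1} gives the same bound. Thus $v\geq h/2$.

Consider a square $K$ which touches a site but is not a site. It contains a point where $u_Y\leq2h$. By the mean value inequality and \eqref{e.idla1}, both $\int_Ku_Y$ and $\int_Kv$ are at most $Ch$. Since $v\geq0$, the mean value inequality then gives $v*\phi\leq Ch$ within distance $3$ of $K$. All points of $Z''$ lie in such squares, so $v*\phi$ is subharmonic on the remaining part of the union of the sites. Hence $v*\phi\leq Ch$ on every site, and $\int_Kv\leq Ch$ for every site $K$.

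By \eqref{e.idla1}, each vacant site now contains a point where $u_Y\leq Ch$. Lemma \ref{l.cluster} shows that $\Omega\setminus A\subset\{\delta\leq C\sqrt h\}$. Therefore $|Z''|=|\Omega\setminus A|\leq CL^{15/8}$.

\emph{Step 4: the new screening region.} Let $b_z$ be the harmonic measure of $D$ seen from $z$, and put $\xi=\sum_j(b_{z_j}-b_{y_j})$. Then
\[
\g*(Z-\1_\Omega-\xi)=u_Y+\1_D\,G(Z-Y).
\]
Outside the exceptional event, this is nonnegative by \eqref{e.idla1} and Step 3. Lemma \ref{l.screen}(b) and \eqref{e.split} give
\[
\cE(\Omega_Z)\leq\cE(\Omega)+\int\zeta_\Omega\,d\xi+\frac12\|\xi\|^2.
\]
On the exceptional event all these terms are $O(L^5)$, so that event is negligible.

The measures $b_{z_j}-b_{y_j}$ are martingale differences, and so the linear term has mean zero. Put $r(z)=\iint\g\,db_z\,db_z=\g*b_z(z)$. It lies between $-\log(6L)$ and $-\log\dist(z,\pa D)$. By orthogonality, \eqref{e.depth} and Lemma \ref{l.cluster},
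\[
\E\|\xi\|^2=\sum_j\E\big[r(z_j)-r(y_j)\big]\leq C\int_\Omega\log\frac{CL}{\delta}+C\,\E|Z''|\log L\leq Ck.
\]
Inserting these bounds into \eqref{e.idla0} finishes the proof.
\end{proof}

\section{High Density Estimates}
We now integrate the correlation estimates to prove Theorems \ref{t.main}, \ref{t.U} and \ref{t.eval}. We begin by estimating $\sP(Q,R)$. This will also show that configurations which are not clusters are negligible.

Let $|B_L|=Q$, and let $\lambda_R$ be the restriction of $\lambda$ to configurations of $Q$ points in $B_R$. Its mass is $Q_0^Q/Q!\leq e^{Q_0}$, and $\sP(Q,R)=e^{\beta fQ}\int e^{-\beta\cF}d\lambda_R$.

\subsection{The layer of excess charge.}
In this subsection $R\geq1$ and $Q$ is large. Let $\sigma$ be the sum of $\1_{B_R}$ and the uniform measure of mass $Q-Q_0$ on $\pa B_R$. This is the charge profile predicted in \cite{JLM93}. The potential $u_0=\g*(\sigma-\1_{B_L})$ is nonnegative, constant on $\overline B_R$ and zero off $B_L$, and $I=\frac12\|\sigma-\1_{B_L}\|^2$. For $Y\subset B_R$ with $Q$ points and a bounded set $A$ of volume $Q$, it follows that
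\begin{equation}\label{e.wallsplit}
\sF(Y,\1_A)=I+\int_{A^c}u_0+\sF(Y,\tau_A),\qquad\tau_A=\sigma+\1_A-\1_{B_L}.
\end{equation}
The spacing of the excess particles on $\pa B_R$ has order $\ell=RQ^{-1/(d-1)}$. Note that $Q^{-1}\leq\ell\leq CQ^{-1/(d(d-1))}$. Put
\[
\eta(x)=\min\big(1,\ \ell+\dist(x,\pa B_R)\big),\qquad\sm=\begin{cases}Q\log Q&\text{if }d=2,\\ Q\ell^{2-d}&\text{if }d\geq3.\end{cases}
\]
Apply \eqref{e.onsager} with $r_i=\eta(y_i)/2$. The measure $\tau_A$ is at most Lebesgue measure plus a layer on $\pa B_R$ of surface density $C\ell^{1-d}$. A ball $B_{r_i}(y_i)$ meets this layer only if $r_i\leq\ell$. Therefore
\begin{equation}\label{e.wall}
\begin{split}
\sF(Y,\1_A)&\geq I+\frac12\|\tilde Y-\tau_A\|^2-\frac12\sum_i\g(\eta(y_i)/2)-CQ\ell^{2-d}\\
&\geq I+\frac12\|\tilde Y-\tau_A\|^2-C\sm.
\end{split}
\end{equation}

\begin{proposition}\label{p.wall}
Consider the two quantities
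\[
\beta I+\log\int e^{-\beta\sF(Y,\1_{B_L})}\lambda_R(dY)\ \leq\ \beta I+\log\int e^{-\beta\cF(Y)}\lambda_R(dY).
\]
If $d=2$, both equal $(2-\frac\beta2)(Q-Q_0)\log\ell+O(Q)$. If $d\geq3$, both lie in $[c\sm,C\sm]$.
\end{proposition}
\begin{proof}
The displayed inequality is Lemma \ref{l.screen}(a).

\emph{Step 1: the lower bound.} Let $k_0=\lfloor Q_0\rfloor$, $k_1=Q-k_0\geq cQ$ and $t\in(0,1]$. Let $\sigma'$ consist of density $1$ on the centered ball of volume $k_0$, together with mass $k_1$ spread uniformly over $B_R\setminus B_{R-t\ell}$. A radial computation gives $\|\sigma'-\sigma\|^2\leq C+CtQ\ell^{2-d}$.

Divide the ball into $k_0$ cells of volume $1$ and bounded diameter. Divide the shell into $k_1$ cells of equal volume and diameter at most $C\ell$, using an equal-area partition of the sphere; see \cite{GL17} for such partitions. Let $Y$ have one uniform point in each cell, independently. Then $\E\sF(Y,\sigma)$ is $\frac12\|\sigma'-\sigma\|^2$ minus the self-energies of the cells. Each point of space lies in at most two cells, so at most $2^Q$ labelings contribute to the density of $Y$. Hence
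\[
\E\sF(Y,\sigma)\leq CtQ\ell^{2-d}-\tfrac12k_1\g(C\ell)+CQ,\qquad\Ent(Y)\leq CQ-k_1\log(t\ell^d).
\]
The lower bounds follow from \eqref{e.wallsplit} and \eqref{e.gibbs}. We take $t=1$ if $d=2$, and a small constant $t$ if $d\geq3$.

\emph{Step 2: the upper bound.} Use \eqref{e.wall} with $A=\Omega_Y$. For $d\geq3$ this suffices. For $d=2$, let $\xi=\tilde Y-\tau_A$ and test it against $\log\eta$. This function has compact support and Dirichlet integral at most $CR/\ell=CQ$. It varies by $O(1)$ on each $\overline B_{r_i}(y_i)$, and $\int|\log\eta|\leq CR$. Therefore
\[
\Big|\sum_i\log\eta(y_i)-(Q-Q_0)\log\ell\Big|\leq CQ+C\sqrt Q\,\|\xi\|.
\]
Write $\eta^{-\beta/2}=\eta^{2-\beta/2}\eta^{-2}$ in \eqref{e.wall}, and absorb $\sqrt Q\|\xi\|$ into the quadratic term. We obtain
\[
e^{-\beta(\cF(Y)-I)}\leq e^{CQ}\,\ell^{(2-\beta/2)(Q-Q_0)}\prod_i\eta(y_i)^{-2}.
\]
Since $\int_{B_R}\eta^{-2}\leq C(R^2+R/\ell)\leq CQ$, the product has $\lambda_R$-integral at most $e^{CQ}$.
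\end{proof}

\begin{proof}[Proof of Theorem \ref{t.eval}]
The first two claims follow from Proposition \ref{p.wall} and an explicit integration of $I$. For \eqref{e.trap}, let constants depend on $R$, and assume that $L\geq10R$. Since $\zeta_{B_L}$ is constant on $B_L$, \eqref{e.split} gives
\[
\P^w_{Q,\beta}(X(B_R)=Q)=\sK_Q^{-1}\int e^{-\beta\sF(Y,\1_{B_L})}\lambda_R(dY).
\]
By Proposition \ref{p.f}, it remains to compare the two integrals of Proposition \ref{p.wall}.

Let $\xi=\1_{\Omega_Y}-\1_{B_L}$. Since $\int u_0\xi\leq0$, expanding the energy gives
\[
\sF(Y,\1_{B_L})-\cF(Y)\leq\int\g*\xi\,d(Y-\sigma)-\frac12\|\xi\|^2.
\]
By Lemma \ref{l.screen}(d), $\g*\xi$ is harmonic in $B_{L/2}$. So we may replace $Y$ by $\tilde Y$ in the integral, and $|\nabla\g*\xi|\leq CQ^{-1/2}\|\xi\|$ on $B_{R+2}$. Subtracting a constant from $\g*\xi$ and cutting it off outside $B_{R+1}$, we bound the integral by $CQ^{-1/2}\|\xi\|\,\|\tilde Y-\sigma\|$. By \eqref{e.wall} with $A=B_L$,
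\[
0\leq\sF(Y,\1_{B_L})-\cF(Y)\leq\frac CQ\|\tilde Y-\sigma\|^2\leq t\,\Xi(Y),
\]
where $t=C/Q$ and $\Xi(Y)=\sF(Y,\1_{B_L})-I+C\sm\geq0$. H\"older's inequality and Proposition \ref{p.wall} give
\[
\int e^{-\beta(1-t)\Xi}d\lambda_R\leq e^{tQ_0}\Big(\int e^{-\beta\Xi}d\lambda_R\Big)^{1-t}\leq e^{C\sm/Q}\int e^{-\beta\Xi}d\lambda_R.
\]
Finally, $\sm/Q\leq CQ^{1-1/d}$.
\end{proof}

\subsection{Overcrowding probabilities.}
Now let $R>0$ be arbitrary. Fix a small $\theta=\theta(d,\ep)$ such that $R\leq(1-2\theta)L$. By Lemma \ref{l.screen}(d), every configuration $Y$ of $Q$ points in $B_R$ satisfies $\Omega_Y\subset B_{3L}$, and hence $\bd(Y)\leq CQ$.

\begin{lemma}\label{l.negligible}
Let $\mathcal N$ be the set of configurations which are not $\theta$-clusters. For large $Q$,
\[
\int_{\mathcal N}e^{-\beta\cF}d\lambda_R\leq e^{-cQ^{1+2/d}}\int e^{-\beta\cF}d\lambda_R.
\]
\end{lemma}
\begin{proof}
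If $R\leq\theta L/4$, the left side vanishes by Lemma \ref{l.cluster}. Otherwise $R\geq1$ and $\sm\leq CL^{d+1}$. Let $\xi=\tilde Y-\tau_{\Omega_Y}$. The function $\g*\xi$ is at most $u_Y-u_0$ and vanishes outside $B_{4L}$. By Poincar\'e's inequality, its $L^2$ norm is at most $CL\|\xi\|$.

For $|x|\leq(1-\theta)L$, apply the mean value inequality to $u_Y$ on the ball of radius $\theta^2L$ about $x$, and bound $u_0$ from below as in \eqref{e.radial}. With dimensional constants $c$ and $C$, we get
\[
u_Y(x)\geq c\theta^2L^2-C\theta^4L^2-C_\theta L^{1-d/2}\|\xi\|.
\]
Thus $Y\in\mathcal N$ implies $\|\xi\|^2\geq c_\theta L^{d+2}$, and then $\cF(Y)\geq I+cL^{d+2}$ by \eqref{e.wall}. On the other hand, the full integral is at least $e^{-\beta I-C\sm}$ by Proposition \ref{p.wall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
A union bound gives
\begin{equation}\label{e.union}
\P(X(B_R)\geq Q)\leq\int\rho\,d\lambda_R.
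\end{equation}
Apply Theorem \ref{t.kpoint}. For bounded $Q$, it is enough that $\bd(Y)\leq CQ$. For large $Q$, we use this bound on $\mathcal N$, together with Lemma \ref{l.negligible}, and the bound $\bd(Y)\leq CQ^{1-1/d}$ on clusters. This proves both upper bounds.

For the lower bound, let $\chi=(Q+1)^{-1}$ on $B_R$ and $\chi=1$ elsewhere. Since $\binom{Q+j}{j}\leq(Q+1)^j$,
\[
\int\rho^\chi\,d\lambda_R=\E\Big[\binom{X(B_R)}{Q}(Q+1)^{Q-X(B_R)}\Big]\leq\P(X(B_R)\geq Q).
\]
If $Y$ is a $\theta$-cluster, then $B_R\subset\Omega_Y$ and $\delta\geq\theta L\geq c\log(Q+1)$ on $B_R$. So $\chi$ is adapted to $\Omega_Y$. If $Q$ is bounded, then $\delta$ is bounded on $B_R$, and $\chi$ is adapted for every $Y\subset B_R$. In both cases, Lemma \ref{l.regular} and Proposition \ref{p.lower} give
\[
\rho^\chi(Y)\geq\exp\big(-\beta\cF(Y)+\beta fQ-CQ^{1-1/d}\big).
\]
Integrate, using Lemma \ref{l.negligible} when $Q$ is large.
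\end{proof}

\begin{proof}[Proof of Theorem \ref{t.U}]
We use \eqref{e.union} again. If $d\geq3$ or $Q$ is bounded, Lemma \ref{l.product} with $Y'=\varnothing$ gives $\rho\leq e^{CQ-\beta\cF}$. If $d=2$ and $Q$ is large, Proposition \ref{p.idla} gives the same bound on clusters. On $\mathcal N$, Lemma \ref{l.product} gives $\rho\leq e^{CQ\log Q-\beta\cF}$, which suffices by Lemma \ref{l.negligible}. This proves the upper bound.

For the example, take $d=2$, $N=Q$, $W=w=\frac\pi2|x|^2$, and
\[
U(X)=-\frac\pi{4Q}\sum_{i\ne j}x_i\cdot x_j.
\]
This function is harmonic in each variable. With $\bar x=Q^{-1}\sum_ix_i$, we have
\[
\sum_iw(x_i)+U(X)=\frac\pi2\Big(1+\frac1{2Q}\Big)\sum_i|x_i-\bar x|^2+\frac\pi4(Q+1)|\bar x|^2.
\]
The factor $\prod_{i<j}|x_i-x_j|^\beta$ is translation invariant and homogeneous of degree $\beta Q(Q-1)/2$. Integrating over $\bar x$ and rescaling the relative coordinates, we see that $U$ multiplies the partition function by at most
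\[
2\Big(1+\frac1{2Q}\Big)^{-\beta Q(Q-1)/4}\leq Ce^{-\beta Q/8}.
\]
On $(B_R)^Q$ we have $U\leq\pi R^2/4$. Therefore
\[
\P^{w,U}_{Q,\beta}(X(B_R)=Q)\geq c_R\,e^{\beta Q/8}\,\P^w_{Q,\beta}(X(B_R)=Q),
\]
and \eqref{e.trap} completes the proof.
\end{proof}

\end{document}
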